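\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\off}{\text{ off }}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{The critical curve of high dimensional percolation with a defect plane of codimension one or two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation on $\Zd$ in which the edges of an $s$-dimensional coordinate plane have density $\sigma$ and all other edges have density $p$. Newman and Wu conjectured that, at $p=p_c$, the threshold for $\sigma$ is strictly larger than $p_c$ whenever $s\ge2$. They proved this in high dimensions for $s\le d-3$. We show that the conjecture is false in the two remaining cases for every $d\ge 11$: any enhancement of a plane of codimension one or two creates an infinite cluster.

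We also find the exact asymptotics of the threshold as $p\uparrow p_c$. It exceeds $p_c$ by a constant multiple of $(p_c-p)^{1/2}$ in codimension one, and of $1/|\log(p_c-p)|$ in codimension two. The constants come from decoupling a long connection at its pivotal edges into independent incipient infinite clusters, a method introduced by Chatterjee, Chinmay, Hanson and Sosoe for the chemical distance.
\end{abstract}

\section{Introduction}
A basic test of the stability of a critical system is to perturb it on a set of lower dimension. For Bernoulli percolation on $\Zd$, one fixes an $s$-dimensional coordinate plane $H$, gives the edges of $H$ density $\sigma$, and leaves all other edges at density $p$. Let $\sigma_c(p)$ be the threshold in $\sigma$ for the existence of an infinite cluster. When the bulk is critical, is an arbitrarily weak enhancement of $H$ enough to produce an infinite cluster?

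Zhang \cite{Z} showed that for a line in $\mathbb{Z}^2$ no $\sigma<1$ suffices. For $s\geq2$, Newman and Wu \cite{NW} conjectured that
\begin{equation}\label{eq:NW}
p_c(\Zd)<\sigma_c\big(p_c(\Zd)\big)<p_c(\mathbb{Z}^s).
\end{equation}
They proved \eqref{eq:NW} when $d$ is large and $2\le s\le d-3$. To our knowledge, the cases $s=d-1$ and $s=d-2$ have remained open. The first of these is the case of a hyperplane.

The main result of this paper, Theorem~\ref{thm:main}, settles both cases in high dimensions. The first inequality in \eqref{eq:NW} fails, and we determine the leading order of $\sigma_c(p)-p_c$ as $p\uparrow p_c$, including the constant. The reason is that a long open path in high dimensions resembles a random walk. Its component transverse to $H$ is recurrent exactly when $d-s\le2$, and a recurrent walk is pinned by any reward.

To turn this picture into a proof we use the idea behind the work of Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS2} on the chemical distance. They cut a long connection at its pivotal edges and show that the two sides of each cut look like independent incipient infinite clusters. Each pivotal then contributes the same constant factor, and moments of sums over pivotals become iterated convolutions of the two-point function. We apply this to the pivotals that lie in $H$. In \cite{CCHS2} the model is critical and a fixed number of pivotals is marked. Here the model is slightly subcritical, and the number of marked edges grows with the correlation length.

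A computation of this type only shows that an expected number of connections is large. The second part of the paper converts that into an infinite cluster.

\subsection{Main Results}
We work on the nearest-neighbor lattice $\Zd$, with critical probability $p_c$ and two-point function $\tau_p(x,y)=\Pp_p(x\lra y)$. We write $|x|$ for the $\ell^\infty$ norm and $\jb{x}=\max\{1,|x|\}$. Throughout, we assume that $d>6$ and
\begin{equation}\label{eq:T}
\tau_{p_c}(0,x)\asymp\jb{x}^{2-d}.
\end{equation}
This is a theorem for all $d\ge11$ \cite{Hara,FH}.

\begin{definition}
Let $d=s+k$ and $H=\mathbb{Z}^s\times\{0\}^k$. Under $\Pp_{p,\sigma}$, edges with both endpoints in $H$ are open with probability $\sigma$ and other edges with probability $p$, all independently. We set
\[
\sigma_c(p)=\inf\{\sigma:\Pp_{p,\sigma}(0\lra\infty)>0\},\qquad X(p)=\sum_{x\in H}\tau_p(0,x).
\]
\end{definition}

Note that $X(p)$ refers to the homogeneous model. Let $\nu$ be the incipient infinite cluster (IIC) measure based at $0$, recalled in Theorem~\ref{thm:IIC}, and let $\nu_{\eo}$ be its translate based at $\eo=(1,0,\dots,0)$.

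\begin{definition}
Sample independent configurations from $\nu$ and $\nu_{\eo}$. We let $\alpha$ be the probability that the second contains an infinite open path from $\eo$ avoiding the cluster of $0$ in the first.
\end{definition}

This is the constant called $\alpha_p$ in \cite{CCHS2}. It is positive by Lemma~\ref{lem:alpha}.

\begin{theorem}\label{thm:main}
Suppose $d>6$ and \eqref{eq:T} holds, as is the case for $d\geq11$. Let $s\in\{d-1,d-2\}$. Then
\begin{equation}\label{eq:main}
\lim_{p\uparrow p_c}\big(\sigma_c(p)-p_c\big)X(p)=\frac{1-p_c}{2s\alpha}.
\end{equation}
In particular, as $p\uparrow p_c$,
\[
\sigma_c(p)-p_c\asymp\begin{cases}(p_c-p)^{1/2},& s=d-1,\\ 1/|\log(p_c-p)|,& s=d-2,\end{cases}
\]
and $\sigma_c(p_c)=p_c$.
\end{theorem}

{\bf Remark 1.} For $s\le d-3$ the sum $X(p_c)$ is finite, and this is why $\sigma_c(p_c)>p_c$ in that case. Together with \cite{NW}, Theorem~\ref{thm:main} shows that for large $d$ and $s\ge2$, the conjecture \eqref{eq:NW} holds if and only if the codimension is at least three.

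{\bf Remark 2.} We prove nothing about $d\le6$, or about the shape of the critical curve in codimension three and higher.

\subsection{Application: explicit form of the critical curve}
For $d\ge11$ it is also known \cite{Hara,FH} that there is a $\mathbf{c}>0$ with
\begin{equation}\label{eq:A}
\tau_{p_c}(0,x)\sim\mathbf{c}\,\|x\|_2^{2-d}\qquad\text{as }|x|\to\infty.
\end{equation}
The asymptotics of $X(p)$ can then be computed. Put
\[
z_d=\frac{\Gamma(d/2-1)}{2\pi^{d/2}},\qquad D=\frac{\alpha\,\mathbf{c}}{(1-p_c)z_d}.
\]

\begin{corollary}\label{cor:explicit}
Suppose $d>6$ and \eqref{eq:A} holds. As $p\uparrow p_c$,
\[
\sigma_c(p)-p_c\sim\frac{1}{d-1}\sqrt{\frac{d\,(p_c-p)}{D}}\quad\text{if }s=d-1,
\qquad
\sigma_c(p)-p_c\sim\frac{\pi}{(d-2)D\,|\log(p_c-p)|}\quad\text{if }s=d-2.
\]
\end{corollary}

\subsection{Related Work}
Iliev, Janse van Rensburg and Madras \cite{IJM} proved that $\sigma_c$ is strictly decreasing below $p_c$ and that the transition across it is sharp. De Lima, Martineau, Sanna and Valesin \cite{LMSV} studied uniqueness of the infinite cluster and approximation by slabs. Scaling theory for defect planes in magnets \cite{BE} suggests the crossover exponent $1-k/2$ in the mean-field regime, and Theorem~\ref{thm:main} agrees with it. Friedli, Ioffe and Velenik \cite{FIV} found the same pinning mechanism in a different question, namely the effect of a line of defects on the correlation length at a fixed $p<p_c$.

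The decoupling in \cite{CCHS2} rests on the construction of the IIC in \cite{CCHS1}. Blanc-Renaudie and Hutchcroft \cite{BRH} independently obtained decoupling results at $p_c$ by the lace expansion. Gu, Hutchcroft and Li \cite{GHL} recently developed a renormalization at the scale of the correlation length for the homogeneous supercritical model, assuming $d\ge9$ and \eqref{eq:A}. We do not use their results.

Our construction of the infinite cluster follows the scheme of dynamic renormalization with sprinkling of Grimmett and Marstrand \cite{GM}. Its basic step uses a ghost field as in \cite{AB}, and Russo's formula conditioned on a cluster as in \cite{DCT}. The thin sets of Section~\ref{sec:construct} are sets of large capacity; see \cite{ASS} for capacities in high dimensional percolation.

\subsection{Outline of the proof}
Section~\ref{sec:prelim} collects known estimates and proves the decoupling statement, Lemma~\ref{lem:piv}. It says that an edge $(u,v)$ joins the clusters of two distant points $x$ and $y$ with a weight close to $\alpha\,\tau(x,u)\tau(v,y)$. In Section~\ref{sec:sub} we insert this into Russo's formula and obtain the lower bound on $\sigma_c$.

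For the upper bound, we regard the extra open edges of $H$ as shortcuts between the clusters of the homogeneous model. Section~\ref{sec:moments} shows that each further shortcut multiplies the expected number of vertices reached by a factor larger than one. The recursion runs for a number of steps logarithmic in the correlation length $\xi$, so it gains a power of $\xi$ while moving only a distance $\xi\log^4\xi$.

Section~\ref{sec:construct} spends this gain. It pays for all logarithmic losses in a block construction along two directions of $H$. Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit} are derived in Sections~\ref{sec:final} and~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions and basic estimates}
From now on $k\in\{1,2\}$, and $p<p_c$ is close to $p_c$. We set
\[
\eps=p_c-p,\qquad \xi=\eps^{-1/2},\qquad X=X(p),\qquad \chi=\chi(p)=\sum_{x}\tau_p(0,x).
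\]
We write $x=(x_\parallel,x_\perp)\in\mathbb{Z}^s\times\mathbb{Z}^k$. The $\ell^\infty$ ball of radius $r$ about $x$ is $B(x,r)$, and $B(r)=B(0,r)$. An edge is \emph{in} a set if both its endpoints are, and it \emph{touches} the set if at least one is. The event $\{x\lra y\off A\}$ asks for an open path with no vertex in $A$. Unless stated otherwise, sums over $(u,v)$ run over ordered pairs of neighbors in $H$. Constants $c,C$ may change from line to line and do not depend on $p$.

We use Russo's formula, the FKG inequality, and the BK inequality $\Pp(A\circ B)\le\Pp(A)\Pp(B)$ for the disjoint occurrence of increasing events \cite{BK}. We also use three consequences of \eqref{eq:T}. The first is \cite[Theorem 1.1]{HMS}:
\begin{equation}\label{eq:HMS}
\tau_p(0,x)\le C\jb{x}^{2-d}e^{-c\jb{x}/\xi}.
\end{equation}
The second is the one-arm bound of \cite{KN}, which implies that there is no infinite cluster at $p_c$:
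\begin{equation}\label{eq:arm}
\Pp_{p_c}(0\lra\partial B(r))\le Cr^{-2}.
\end{equation}
The third follows from the tree-graph inequalities \cite{AN}; see \cite{A,KN}. For $r,\lambda\ge1$,
\begin{equation}\label{eq:vol}
\Pp_{p_c}\big(\text{some cluster has more than $\lambda r^4$ vertices in }B(r)\big)\le Cr^de^{-c\lambda}.
\end{equation}

\begin{lemma}\label{lem:basic}
There is a $c_0\in(0,1)$ such that the following hold for $p$ close to $p_c$.
\begin{enumerate}
\item[(a)] $\tau_{p_c}(0,x)-\tau_p(0,x)\le C\eps\jb{x}^{4-d}$, and $\tau_p(0,x)\ge c\jb{x}^{2-d}$ for $|x|\le c_0\xi$.
\item[(b)] $\chi\asymp\xi^2$. Also $X\asymp\xi$ if $k=1$, and $X\asymp\log\xi$ if $k=2$.
\item[(c)] The sum $\sum_{y\in H}\tau_p(w,y)$ is at most $CX$ for all $w$. It is at most $C\xi^{2-k}$ if $|w_\perp|\ge c_0\xi/8$, and at least $c\xi^{2-k}$ if $|w_\perp|\le c_0\xi/2$.
\item[(d)] If $p\le p'\le p+\eps/2$, then $X(p)\le X(p')\le(1+C(p'-p)/\eps)X(p)$.
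\end{enumerate}
\end{lemma}
\begin{proof}
Apply Russo's formula and the BK inequality in a box, and let the box grow. For $p\le p'\le p_c$ this gives
\begin{equation}\label{eq:russo}
\tau_{p'}(0,x)-\tau_p(0,x)\le(p'-p)\sum_{u\in\Zd}\sum_{v\sim u}\tau_{p'}(0,u)\tau_{p'}(v,x).
\end{equation}
Taking $p'=p_c$ and using \eqref{eq:T} proves (a). Parts (b) and (c) follow by summing (a) and \eqref{eq:HMS}. For (d), sum \eqref{eq:russo} over $x\in H$ and use (b) and (c).
\end{proof}

\subsection{Decoupling at a pivotal edge}
The following is \cite[Theorem 1.1]{CCHS1}. It is stated there for arbitrary sequences of sets, which is equivalent to the uniform statement below.

\begin{theorem}\label{thm:IIC}
There is a probability measure $\nu$ such that, for every function $F$ of finitely many edges,
\[
\lim_{n\to\infty}\ \sup_{V,D'}\big|\E_{p_c}[F\mid0\lra V\off D']-\E_\nu[F]\big|=0.
\]
The supremum is over $V,D'\subset\Zd\setminus B(n)$ such that some lattice path from $0$ to $V$ avoids $D'$.
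\end{theorem}

We need this for measures that are only locally close to critical.

\begin{definition}
A product measure on the edges is \emph{$(n,\gamma)$-critical} at $u$ if every edge in $B(u,n)$ has parameter within $\gamma$ of $p_c$. The other parameters are arbitrary and may vanish. If $u$ is not specified, then $u=0$.
\end{definition}

\begin{lemma}\label{lem:mix}
Let $F$ be a $[0,1]$-valued function of finitely many edges, and let $\eta>0$. There are $n$ and $\gamma>0$ such that, for every $(n,\gamma)$-critical measure $\Pp'$ and every $V\subset\Zd\setminus B(n)$,
\[
\big|\E'[F;\,0\lra V]-\E_\nu[F]\,\Pp'(0\lra V)\big|\le\eta\,\Pp'(0\lra V).
\]
\end{lemma}
\begin{proof}
Choose $n'$ so that $F$ depends only on edges in $B(n')$ and the supremum in Theorem~\ref{thm:IIC} at $n'$ is at most $\eta/4$. Let $n>n'+1$. Let $\cD$ be the set of vertices joined to $V$ by open paths off $B(n'+1)$. Let $V'$ be the set of vertices of $B(n'+1)$ joined to $\cD$ by an open edge. Then $V'$ is disjoint from $B(n')$, and
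\[
\{0\lra V\}=\{0\lra V'\off\cD\}\supset G:=\{0\lra V'\off\cD\cup B(n)^c\}.
\]
Given $\cD$ and $V'$, the edges not touching $\cD$ keep their law. The event $G$ then depends only on edges in $B(n)$. On these edges, the density of $\Pp'$ with respect to $\Pp_{p_c}$ tends uniformly to $1$ as $\gamma\to0$. So for each $n$ and all small $\gamma$,
\[
\big|\E'[F;G]-\E_\nu[F]\,\Pp'(G)\big|\le(\eta/2)\Pp'(G).
\]
On $\{0\lra V\}\setminus G$, the event $\{0\lra\partial B(n)\}\circ\{B(n'+1)\lra V\}$ occurs, since the first connection can be made off $\cD$ and the second with edges touching $\cD$. By FKG, opening all edges in $B(n'+1)$ gives $\Pp'(B(n'+1)\lra V)\le C(n')\Pp'(0\lra V)$. By BK and \eqref{eq:arm}, for small $\gamma$,
\[
\Pp'(\{0\lra V\}\setminus G)\le C(n')\,n^{-2}\,\Pp'(0\lra V).
\]
It remains to take $n$ large and then $\gamma$ small.
\end{proof}

Let $W_m(u)$ be the open cluster of $u$ in the graph $B(u,m)$. The next lemma is the form in which we use the idea of \cite{CCHS2}.

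\begin{lemma}\label{lem:piv}
For every $\eta>0$ and all sufficiently large $m$, there are $n>m$ and $\gamma>0$ with the following property. Let $u\sim v$, let $\Pp'$ and $\Pp''$ be $(n,\gamma)$-critical at $u$, and let $V$ and $y$ lie outside $B(u,n)$. Put $\tau^A(v,y)=\Pp''(v\lra y\off A)$ for deterministic $A$. Then
\[
\Big|\E'\big[\one_{u\lra V}\,\tau^{W_m(u)}(v,y)\big]-\alpha\,\Pp'(u\lra V)\,\Pp''(v\lra y)\Big|\le\eta\,\Pp'(u\lra V)\,\Pp''(v\lra y).
\]
\end{lemma}
\begin{proof}
By symmetry, take $u=0$ and $v=\eo$. For $A\subset B(m)$ and $l>m$, let $G_l(A)=\{\eo\lra\partial B(l)\off A\}$. Under $\nu\otimes\nu_{\eo}$, the events $G_l(W_m(0))$ decrease in $l$ and $m$. Their intersection is the event defining $\alpha$. Hence, for all large $m$ and all $l>m$, the function $F=\nu_{\eo}(G_l(W_m(0)))$ satisfies $|\E_\nu[F]-\alpha|\le\eta/4$.

For $y\notin B(l)$, the event $\{\eo\lra y\off A\}$ is contained in $G_l(A)\cap\{\eo\lra y\}$. Suppose the latter occurs and the former does not. Take an open path from $\eo$ to $y$. Its portion after the last visit to $A$ cannot meet a path realizing $G_l(A)$. So $\{\eo\lra\partial B(l)\}\circ\{B(m)\lra y\}$ occurs. As in the last proof, this has probability at most $C(m)l^{-2}\Pp''(\eo\lra y)$ for small $\gamma$. Fix $l$ so that $C(m)l^{-2}\le\eta/4$.

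Now apply Lemma~\ref{lem:mix} at $\eo$ to the finitely many events $G_l(A)$, with error $\eta/4$. This gives
\[
\big|\tau^A(\eo,y)-\nu_{\eo}(G_l(A))\,\Pp''(\eo\lra y)\big|\le(\eta/2)\,\Pp''(\eo\lra y).
\]
Put $A=W_m(0)$, and apply Lemma~\ref{lem:mix} at $0$ to $F$, again with error $\eta/4$.
\end{proof}

Let $\mathrm{Piv}(x,u,v,y)$ be the event that $x\lra u$, $v\lra y$, and $u\not\lra v$. Condition on the cluster of $u$, which contains $W_m(u)$. Lemma~\ref{lem:piv} then gives, for any measure $\Pp'$ that is $(n,\gamma)$-critical at $u$,
\begin{equation}\label{eq:pivupper}
\Pp'(\mathrm{Piv}(x,u,v,y))\le\big(\alpha+\eta+\one_{x\in B(u,n)}+\one_{y\in B(u,n)}\big)\,\Pp'(x\lra u)\,\Pp'(v\lra y).
\end{equation}
When $x$ or $y$ lies in $B(u,n)$, this is just the BK inequality.

\begin{lemma}\label{lem:alpha}
We have $\alpha>0$.
\end{lemma}
\begin{proof}
By Russo's formula and \eqref{eq:pivupper}, for $p$ close to $p_c$,
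\[
(1-p)\chi'(p)\le2d(\alpha+\eta)\chi^2+C(n)\chi\le2d(\alpha+2\eta)\chi^2.
\]
Integrating $\chi'/\chi^2$ from $p$ to $p_c$ gives $1/\chi(p)\le C(\alpha+2\eta)\eps$. Since $\chi\le C/\eps$ and $\eta$ is arbitrary, $\alpha>0$.
\end{proof}

\section{Absence of percolation}\label{sec:sub}
\begin{proposition}\label{prop:sub}
Fix $a>2s\alpha/(1-p_c)$. For $p$ close to $p_c$, we have $\sigma_c(p)\ge p+1/(aX)$.
\end{proposition}
\begin{proof}
Let $p\le\sigma<p+1/(aX)$. Let $\Lambda$ be a finite set of edges in $H$. Write $\Pp^\Lambda_\sigma$ for the product measure with parameter $\sigma$ on $\Lambda$ and $p$ elsewhere, and put
\[
X_\Lambda(\sigma)=\sup_{x\in H}\sum_{y\in H}\Pp^\Lambda_\sigma(x\lra y).
\]
This is finite and continuous in $\sigma$, and $X_\Lambda(p)=X$. Russo's formula reads
\[
\frac{\mathrm{d}}{\mathrm{d}\sigma}\Pp^\Lambda_\sigma(x\lra y)=\frac1{1-\sigma}\sum_{(u,v):\,\{u,v\}\in\Lambda}\Pp^\Lambda_\sigma(\mathrm{Piv}(x,u,v,y)).
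\]
Since $X\to\infty$, all parameters tend to $p_c$ as $p\uparrow p_c$, and \eqref{eq:pivupper} applies. After summing over $y\in H$, the right side is at most
\[
\frac{2s}{1-\sigma}\big((\alpha+\eta)X_\Lambda(\sigma)^2+C(n)X_\Lambda(\sigma)\big)\le aX_\Lambda(\sigma)^2,
\]
provided $\eta$ is small and $p$ is close to $p_c$. Hence $X_\Lambda(\sigma)\le X+a\int_p^\sigma X_\Lambda(r)^2\,\mathrm{d}r$, and so
\[
X_\Lambda(\sigma)\le\big(X^{-1}-a(\sigma-p)\big)^{-1}.
\]
Letting $\Lambda$ increase, we get $\sum_{u\in H}\Pp_{p,\sigma}(0\lra u)<\infty$. Finally, split a path from $0$ at its last vertex in $H$. By BK, the expected size of the cluster of $0$ is at most $\chi\sum_{u\in H}\Pp_{p,\sigma}(0\lra u)$, which is finite.
\end{proof}

\section{Moment estimates}\label{sec:moments}
In this section and the next, we fix $\vartheta\in(0,1)$ and set
\[
t=\frac{1+\vartheta}{2s\alpha X},\qquad \beta=\frac1{100},\qquad g(x)=\jb{x}^{2-d+\beta}.
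\]
Let $\omega$ have law $\Pp_p$. Independently, let $\Gamma$ contain each edge in $H$ with probability $t$. We call the edges of $\Gamma$ \emph{shortcuts}. The union $\omega\cup\Gamma$ has law $\Pp_{p,\,p+t(1-p)}$. By a \emph{path} we mean a self-avoiding path in $\omega\cup\Gamma$, where an edge lying in both $\omega$ and $\Gamma$ counts as two parallel edges.

We use the scales
\[
N=\lfloor b\log\xi\rfloor,\qquad \ell=\lfloor c_0\xi/10\rfloor,\qquad R=\lceil\xi\log^4\xi\rceil,
\]
where $b>0$ is the constant in Lemma~\ref{lem:conv} below. Two layers on opposite sides of $H$ are defined by
\[
Y^\pm=\{y:\ |y_\perp|\le c_0\xi/2,\ \pm y_d\ge c_0\xi/4\}.
\]
For $x\in Y^+\cup Y^-$, let $Z_x=\{y\in Y^+:|y_1-x_1|\ge\ell,\ |y_2-x_2|\ge\ell\}$.

\begin{definition}
A path from $x$ is \emph{admissible} if it stays in $B(x,R)$ and uses at most $N+1$ shortcuts. We write $\mathcal{A}(x)$ for the set of endpoints of admissible paths from $x$.
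\end{definition}

\begin{proposition}[Amplification]\label{prop:amp}
There is a $\kappa>0$ such that, for $p$ close to $p_c$, all $x\in Y^+\cup Y^-$ and all $y$,
\[
\E|\mathcal{A}(x)\cap Z_x|\ge\xi^{2+\kappa},\qquad \E|\mathcal{A}(x)|^2\le\xi^{6+3\beta},\qquad \Pp(y\in\mathcal{A}(x))\le Cg(x-y).
\]
\end{proposition}

Without shortcuts, the first expectation would be of order $\xi^2$.

\subsection{Recursive setup}
Fix $x\in Y^+\cup Y^-$. Let $\cC_j$ be the set of endpoints of paths from $x$ that use at most $j$ shortcuts, with $\cC_{-1}=\varnothing$. Each $\cC_j$ is a finite union of $\omega$-clusters. Put
\[
\cS_j=\cC_j\setminus\cC_{j-1},\qquad h_j=\E|\cS_j\cap H|,\qquad \bar h_j=h_0+\dots+h_j.
\]
Define kernels by $\pi_0=\tau_p$ and
\[
\pi_{i+1}(w,y)=t\sum_{(u,v)}\pi_i(w,u)\tau_p(v,y),\qquad \pi_{\le j}=\sum_{i=0}^j\pi_i,\qquad \pi^+=\sum_{i=1}^{N+1}\pi_i.
\]
By BK, $\pi_i(w,y)$ bounds the probability of a path from $w$ to $y$ with exactly $i$ shortcuts.

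Suppose $u,z\in\cC_j$. Choose paths from $x$ to $u$ and to $z$, each with at most $j$ shortcuts. Let $w$ be the last vertex of the second path that lies on the first. We get three edge-disjoint paths: one from $x$ to $w$, and two \emph{legs}, from $w$ to $u$ and from $w$ to $z$. Therefore
\begin{equation}\label{eq:branch}
\Pp(u,z\in\cC_j)\le\sum_w\Pp(w\in\cC_j)\,\pi_{\le j}(w,u)\,\pi_{\le j}(w,z).
\end{equation}

The proposition rests on two lemmas. The first is proved in Section~\ref{sec:conv}.

\begin{lemma}[Convolution bound]\label{lem:conv}
There is a $b>0$ such that, for $p$ close to $p_c$ and all $w,y$,
\[
\pi^+(w,y)\le\frac{C\,g(w-y)}{\log\xi},\qquad \sum_z\pi_{\le N+1}(w,z)\le\xi^{2+\beta}.
\]
In particular, $\pi_{\le N+1}(w,y)\le Cg(w-y)$.
\end{lemma}

The second is proved in Sections~\ref{sec:leading} and~\ref{sec:lower}. For $Z\subset\Zd$, let
\[
\underline m(Z)=\inf_{v\in H}\sum_{y\in Z}\tau_p(v,y),\qquad \overline m(Z)=\sup_{v\in\Zd}\sum_{y\in Z}\tau_p(v,y).
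\]

\begin{lemma}[Recursion]\label{lem:rec}
Let $\eta>0$. For $p$ close to $p_c$, all $x\in Y^+\cup Y^-$, all $0\le j\le N$, and all $Z$ with $\overline m(Z)\ge X$,
\[
\E|\cS_{j+1}\cap Z|\ge2s\alpha t\,\underline m(Z)\,h_j-\eta\,t\,\overline m(Z)\,\bar h_j.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:amp} given Lemmas~\ref{lem:conv} and~\ref{lem:rec}]
The third bound is contained in Lemma~\ref{lem:conv}. Summing \eqref{eq:branch} gives $\E|\cC_{N+1}|^2\le\xi^{6+3\beta}$, which implies the second.

For the first, apply Lemma~\ref{lem:rec} with $Z=H$. Here $\underline m=X$ and $X\le\overline m\le CX$, so
\[
h_{j+1}\ge(1+\vartheta)h_j-C\eta\bar h_j.
\]
If $h_{i+1}\ge(1+\vartheta/2)h_i$ for all $i<j$, then $\bar h_j\le(1+2/\vartheta)h_j$. For $\eta$ small in terms of $\vartheta$, it follows that $h_{j+1}\ge(1+\vartheta/2)h_j$. By induction,
\[
h_N\ge(1+\vartheta/2)^Nh_0,\qquad \bar h_N\le(1+2/\vartheta)h_N.
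\]
Next take $Z=Z_x$. For each $v\in H$, the set $Z_x$ contains a positive fraction of $B(v,c_0\xi)$. So $\underline m$ and $\overline m$ are both of order $\xi^2$, by Lemma~\ref{lem:basic}. The same lemma gives $th_0\ge c/\log\xi$. For small $\eta$, we conclude that
\[
\E|\cS_{N+1}\cap Z_x|\ge c\,t\,\xi^2h_N\ge\frac{c\,\xi^2(1+\vartheta/2)^N}{\log\xi}\ge2\xi^{2+\kappa},\qquad \kappa=\frac b2\log(1+\vartheta/2).
\]
It remains to confine the paths. If a path from $x$ with at most $N+1$ shortcuts leaves $B(x,R)$, then $\omega$ connects two vertices of $B(x,R+1)$ at distance at least $\xi\log^2\xi$. By \eqref{eq:HMS}, this has probability at most $CR^{2d}e^{-c\log^2\xi}$. The Cauchy--Schwarz inequality now gives $\E|\cC_{N+1}\setminus\mathcal{A}(x)|\le1$.
\end{proof}

\subsection{Leading order terms}\label{sec:leading}
Fix $\eta'>0$ and a large $m$, and take $n,\gamma$ from Lemma~\ref{lem:piv} with error $\eta'$. From here on, $W_m(u)$ refers to $\omega$, and $\tau^A(v,y)=\Pp_p(v\lra y\off A)$. Three error terms will appear:
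\begin{align*}
E_1&=t\sum_{(u,v)}\sum_{(u',v')}\Pp(u,u'\in\cC_j)\sum_z\tau_p(v,z)\tau_p(v',z),\\
E_2&=\sum_{(u,v)}\sum_z\Pp\big(u,z\in\cC_j,\ z\notin W_m(u)\big)\,\tau_p(v,z),\\
E_3&=\sum_{u\in H}\Pp\big(u\in\cS_j,\ \cC_{j-1}\cap B(u,n+1)\ne\varnothing\big).
\end{align*}

\begin{lemma}\label{lem:err}
There are numbers $\Delta_m\to0$ such that, uniformly in $x$ and in $j\le N$,
\[
E_1\le\frac{C\bar h_j}{\log\xi},\qquad E_2\le C\bar h_j\Big(\Delta_m+\frac1{\log\xi}\Big),\qquad E_3\le\frac{C(n)\bar h_j}{\log\xi}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rec} given Lemma~\ref{lem:err}]
Condition on $\cC_{j-1}$ and $\cC_j$. This reveals $\omega$ only on edges touching $\cC_j$, and $\Gamma$ only on edges touching $\cC_{j-1}$. A vertex $y$ lies in $\cS_{j+1}$ if some $(u,v)$ with $u\in\cS_j$ is a shortcut and $v\lra y\off\cC_j$ in $\omega$. We apply the second Bonferroni inequality to these events. For the pair terms we use the tree-graph bound
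\[
\Pp_p(v\lra y,\ v'\lra y)\le\sum_z\tau_p(v,z)\tau_p(v',z)\tau_p(z,y).
\]
Summing over $y\in Z$ gives
\begin{equation}\label{eq:step1}
\E|\cS_{j+1}\cap Z|\ge t\sum_{(u,v)}\sum_{y\in Z}\E\big[\one_{u\in\cS_j}\tau^{\cC_j}(v,y)\big]-t\,\overline m\,E_1.
\end{equation}
If $u\in\cS_j$, then $W_m(u)\subset\cC_j$, and by BK
\[
\tau^{\cC_j}(v,y)\ge\tau^{W_m(u)}(v,y)-\sum_{z\in\cC_j\setminus W_m(u)}\tau_p(v,z)\tau_p(z,y).
\]
So we may replace $\tau^{\cC_j}$ by $\tau^{W_m(u)}$ in \eqref{eq:step1} at a cost of $t\,\overline m\,E_2$.

We now condition instead on $\cC_{j-1}$ and on the shortcuts leaving it. Let $V$ be the set of their outer endpoints, with $V=\{x\}$ if $j=0$. For $u\notin\cC_{j-1}$, the event $\{u\in\cS_j\}$ is the event that $u\lra V$ in percolation with parameter $0$ on edges touching $\cC_{j-1}$ and $p$ elsewhere. If $\cC_{j-1}$ misses $B(u,n+1)$, then this measure is $(n,\gamma)$-critical at $u$, and $V$ misses $B(u,n)$. Lemma~\ref{lem:piv} gives, for $y\notin B(u,n)$,
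\[
\E\big[\one_{u\in\cS_j}\tau^{W_m(u)}(v,y)\big]\ge(\alpha-\eta')\,\tau_p(v,y)\,\Pp\big(u\in\cS_j,\ \cC_{j-1}\cap B(u,n+1)=\varnothing\big).
\]
Summing over $y$ and $(u,v)$, we obtain
\[
\E|\cS_{j+1}\cap Z|\ge2s\alpha t\,\underline m\,h_j-2st\big(\eta'\,\overline m+(2n+1)^d\big)h_j-t\,\overline m\,(E_1+E_2+2sE_3).
\]
Choose $\eta'$ small, then $m$ large, and finally $p$ close to $p_c$. Since $\overline m\ge X\to\infty$, the claim follows from Lemma~\ref{lem:err}.
\end{proof}

\subsection{Lower order terms}\label{sec:lower}
\begin{proof}[Proof of Lemma~\ref{lem:err}]
We first bound the mass of $\cC_j$ on planes parallel to $H$. Splitting a path at its last shortcut and using Lemma~\ref{lem:basic}(c),
\[
\sum_{u\in H}\Pp(u+w\in\cC_j)\le\sum_{u\in H}\tau_p(x,u+w)+CtX\,\bar h_j.
\]
By the same lemma, the first term on the right is at most $Ch_0$ if $|w|\le c_0\xi/8$, and at most $Ch_0\log\xi$ in all cases. Hence
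\begin{equation}\label{eq:plane}
\sum_{u\in H}\Pp(u+w\in\cC_j)\le C\jb{w}^\beta\,\bar h_j.
\end{equation}
Since $g*g(w)\le C\jb{w}^{4-d+2\beta}$ and $d>6+4\beta$, the weighted triangle sum converges:
\begin{equation}\label{eq:tri}
\sum_{w,z}\jb{w}^\beta g(w)\,g(w-z)\,g(z)<\infty.
\end{equation}

{\bf The term $E_1$.} Apply \eqref{eq:branch} to $u$ and $u'$, and note that $t\sum_{(u',v')}\pi_{\le j}(w,u')\tau_p(v',z)\le\pi^+(w,z)$ for $j\le N$. This gives
\[
E_1\le\sum_{(u,v)}\sum_{w,z}\Pp(w\in\cC_j)\,\pi_{\le j}(w,u)\,\pi^+(w,z)\,\tau_p(v,z).
\]
Use Lemma~\ref{lem:conv}, and replace $w,z$ by $u+w,u+z$. The bound now follows from \eqref{eq:plane} and \eqref{eq:tri}.

{\bf The term $E_3$.} Let $u\in\cS_j$ and $z\in\cC_{j-1}$. In the construction leading to \eqref{eq:branch}, choose the path to $z$ with at most $j-1$ shortcuts. Then $w\in\cC_{j-1}$, so the leg from $w$ to $u$ contains a shortcut. Thus
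\[
E_3\le\sum_{u\in H}\ \sum_{z\in B(u,n+1)}\ \sum_w\Pp(w\in\cC_j)\,\pi^+(w,u)\,\pi_{\le j}(w,z).
\]
Since $\one_{z\in B(u,n+1)}\le C(n)g(z-u)$, we conclude as for $E_1$.

{\bf The term $E_2$.} If $z\notin W_m(u)$, then one of the two legs contains a shortcut or is not contained in $B(u,m)$. The first case contributes at most $C\bar h_j/\log\xi$, as above. In the second case, we may assume that this leg is an $\omega$-path. Put $\varrho_m(w)=\Pp_{p_c}(w\lra\Zd\setminus B(m))$. The probability of such a leg is bounded both by the two-point function and by $\varrho_m(w-u)$. So this case contributes at most $C\bar h_j\Delta_m$, where
\[
\Delta_m=\sum_{w,z}\jb{w}^\beta\Big(\min\{g(w),\varrho_m(w)\}\,g(w-z)+g(w)\min\{g(w-z),\varrho_m(w)\}\Big)g(z).
\]
For each $w$, we have $\varrho_m(w)\to0$ as $m\to\infty$. By \eqref{eq:tri} and dominated convergence, $\Delta_m\to0$.
\end{proof}

\subsection{Convolution bound}\label{sec:conv}
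\begin{proof}[Proof of Lemma~\ref{lem:conv}]
For $\rho\ge1$, the sum of $\tau_p(w,u)$ over $u\in H\cap B(w,2\rho)$ is at most $C\min\{\rho,\xi\}$ if $k=1$. It is at most $C\min\{\log(2\rho),\log\xi\}$ if $k=2$. In both cases there is a $C_1\ge1$ such that
\begin{equation}\label{eq:zeta}
2st\sum_{u\in H\cap B(w,2\rho)}\tau_p(w,u)\le\zeta_\rho:=C_1\min\Big\{1,\frac{\log(2\rho)}{\log\xi}\Big\}.
\end{equation}
Choose $b$ so that $(2C_1)^N\le\xi^{\beta/(4C_1)}$. Letting $\rho\to\infty$ in \eqref{eq:zeta} gives $\sum_z\pi_i(w,z)\le C_1^i\chi$. This proves the second bound.

Each term of $\pi_i(w,y)$ is a product of $i+1$ two-point functions. Let $\rho$ be the power of two such that the largest $\jb{\cdot}$ of their displacements lies in $[\rho,2\rho)$. Then $\rho\ge\jb{w-y}/(3(i+1))$. Bound a factor with the largest displacement by $C\rho^{2-d}$. Sum the factors on its two sides by \eqref{eq:zeta}, regarding them as chains started from $w$ and from $y$. This gives
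\begin{equation}\label{eq:pii}
\pi_i(w,y)\le C(i+1)\sum_{\substack{\rho\text{ dyadic}\\ \rho\ge\jb{w-y}/(3(i+1))}}\rho^{2-d}\,\zeta_\rho^i.
\end{equation}
We claim that $\zeta_\rho^i\le C2^{-i}\rho^\beta/\log\xi$ for $1\le i\le N+1$. If $\zeta_\rho\le1/2$, then $\zeta_\rho^i\le2^{1-i}C_1\log(2\rho)/\log\xi$, which suffices. Otherwise $2\rho\ge\xi^{1/(2C_1)}$, and
\[
\zeta_\rho^i\le2^{-i}(2C_1)^{N+1}\le C2^{-i}\rho^\beta\xi^{-\beta/(4C_1)}.
\]
This proves the claim. Inserting it in \eqref{eq:pii} gives $\pi_i(w,y)\le C(i+1)^d2^{-i}g(w-y)/\log\xi$, and we sum over $i$.
\end{proof}

\section{Construction of the infinite cluster}\label{sec:construct}
\begin{proposition}\label{prop:super}
There is a $C_2$ such that, for $p$ close to $p_c$, we have $\Pp_{p',\sigma'}(0\lra\infty)>0$, where
\[
p'=p+\frac{C_2\eps}{\log\xi},\qquad \sigma'=p+t(1-p)+\frac{C_2\eps}{\log\xi}.
\]
\end{proposition}

We grow a cluster by repeatedly opening extra edges with a small probability $\delta$. Set
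\[
\delta=\frac{\eps}{\log^5\xi},\qquad M=\lceil\xi^{4.2}\rceil,\qquad Q^\pm(o)=\{y\in Y^\pm:|y_\parallel-o|\le R\}\quad(o\in\mathbb{Z}^s).
\]

\begin{definition}
A set $A$ of $M$ vertices is \emph{thin} if $\sum_{a\in A}g(a-u)\le2\log^5\xi$ for every $u\in\Zd$.
\end{definition}

Section~\ref{sec:sprinkle} shows that a cluster with a thin subset in one block acquires $M$ vertices in the next block. Section~\ref{sec:reg} gives a local condition under which these vertices again form a thin set.

\subsection{Sprinkling}\label{sec:sprinkle}
In the next lemma, the set $S$ stands for the part of the cluster found so far. No assumption is made on its shape.

\begin{lemma}\label{lem:sprinkle}
Let $o,o'\in\mathbb{Z}^s$ with $o'-o\in\{\pm\ell\eo,\pm\ell\mathbf{e}_2\}$, and let $\Lambda=B((o,0),2R)$. Suppose $S\subset\Lambda$ contains a thin set $A\subset Q^+(o)\cup Q^-(o)$. Consider a product measure on the edges in $\Lambda$ under which edges touching $S$ are closed, and every other edge has at least its parameter under $\omega\cup\Gamma$. Open in addition each edge in $\Lambda$ independently with probability $\delta$. Let $S'\supset S$ be the set of vertices then joined to $S$ in $\Lambda$. For $p$ close to $p_c$,
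\[
\Pp\big(|S'\cap Q^+(o')|<M\big)\le\exp(-\xi^{0.1}).
\]
\end{lemma}
\begin{proof}
Write $Z=Q^+(o')$. Let $\cG$ be an independent random subset of $Z$ that contains each vertex with probability $q=\xi^{-4.1}$. Below, $\mathcal{A}(a)$ refers to a separate copy of $(\omega,\Gamma)$ on the whole lattice.

{\bf Step 1. Reaching $\cG$ from one vertex.} Let $a\in A$. The law of $\mathcal{A}(a)\cap Z_a$ is invariant under the reflections $y_i\mapsto2a_i-y_i$ for $i\le s$. Consider the orthant in which, for each $i\le s$, we have $y_i\ge a_i$ if $a_i\le o'_i$, and $y_i\le a_i$ otherwise. The part of $Z_a\cap B(a,R)$ in this orthant lies in $Z$. For instance, if $i\le2$ and $a_i\le o'_i$, then
\[
o'_i-R\le o_i-R+\ell\le a_i+\ell\le y_i\le o'_i+R.
\]
The other cases are the same. By Proposition~\ref{prop:amp} and the second Bonferroni inequality,
\begin{equation}\label{eq:ghost}
\Pp(\mathcal{A}(a)\cap\cG\ne\varnothing)\ge q\,2^{-s}\xi^{2+\kappa}-q^2\xi^{6+3\beta}\ge c\,q\,\xi^{2+\kappa}.
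\end{equation}

{\bf Step 2. Last exit from a set.} Let $S\subset T\subset\Lambda$ with $|T\cap Z|<M$. Define
\[
\Phi(T)=\sum_{u\in T}\ \sum_{v\in\Lambda\setminus T:\ v\sim u}\Pp\big(v\lra\cG\text{ in }\Lambda\setminus T\text{ using }\omega\cup\Gamma\big).
\]
An admissible path from $a\in A$ to $\cG$ stays in $\Lambda$. It either ends in $T$ or leaves $T$ for a last time, and its initial segments are admissible. By BK and the last bound of Proposition~\ref{prop:amp}, the probability in \eqref{eq:ghost} is at most
\[
Cq\sum_{y\in T\cap Z}g(a-y)+C\sum_{u\in T}\ \sum_{v\in\Lambda\setminus T:\ v\sim u}g(a-u)\,\Pp\big(v\lra\cG\text{ in }\Lambda\setminus T\text{ using }\omega\cup\Gamma\big).
\]
Sum over $a\in A$ and use that $A$ is thin. We get $cMq\xi^{2+\kappa}\le C(qM+\Phi(T))\log^5\xi$, that is,
\begin{equation}\label{eq:Phi}
\Phi(T)\ge\varphi:=qM\Big(\frac{c\,\xi^{2+\kappa}}{\log^5\xi}-1\Big).
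\end{equation}

{\bf Step 3. A differential inequality.} For $0\le r\le\delta$, define $S_r$ like $S'$, with $r$ in place of $\delta$. Let $f(r)$ be the probability of the decreasing event
\[
\{|S_r\cap Z|<M,\ S_r\cap\cG=\varnothing\}.
\]
The derivative in $r$ of the parameter of an edge is at least the probability that the edge is closed. So, by Russo's formula, $-f'(r)$ is at least the expected number of closed pivotal edges.

Condition on this event and on $S_r=T$. An edge from $u\in T$ to $v\in\Lambda\setminus T$ is closed, and it is pivotal whenever $v\lra\cG$ in $\Lambda\setminus T$. The set $\cG\setminus T$ and the edges in $\Lambda\setminus T$ keep their laws, and these edges dominate $\omega\cup\Gamma$. The conditional expected number of closed pivotals is therefore at least $\Phi(T)$. By \eqref{eq:Phi}, $-f'\ge\varphi f$, so $f(\delta)\le e^{-\delta\varphi}$.

On the other hand, $f(\delta)\ge(1-q)^M\Pp(|S'\cap Z|<M)$. Hence
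\[
\Pp(|S'\cap Z|<M)\le\exp\Big(-qM\Big(\frac{c\,\xi^\kappa}{\log^{10}\xi}-3\Big)\Big).
\]
Since $qM\ge\xi^{0.1}$, the lemma follows.
\end{proof}

\subsection{Control of dense regions}\label{sec:reg}
Let $r_0=\xi^{0.9}$ and $r_1=\lfloor c_0\xi/16\rfloor$. Given a configuration, call a vertex $u$ with $|u_\perp|\ge c_0\xi/8$ \emph{irregular} if
\[
\sum_{a\in B(u,r_0)}g(a-u)\,\one_{a\lra\partial B(u,r_1)}>\log^5\xi.
\]
This event is increasing and depends only on the edges in $B(u,r_1)$. That box does not meet $H$.

\begin{lemma}\label{lem:reg}
Under any product measure with parameters at most $p_c$ on the edges not in $H$, a given vertex is irregular with probability at most $Ce^{-c\log^2\xi}$.
\end{lemma}
\begin{proof}
It suffices to bound the same event under $\Pp_{p_c}$, with $u=0$. For a cluster $K$, let
\[
y(K)=\one_{K\cap\partial B(r_1)\ne\varnothing}\sum_{a\in K\cap B(r_0)}g(a),\qquad \Sigma=\sum_Ky(K).
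\]
We must bound $\Pp_{p_c}(\Sigma>\log^5\xi)$. Apply \eqref{eq:vol} with $\lambda=\log^2\xi$ to each dyadic radius $\rho\le2r_0$. Outside an event of probability $Ce^{-c\log^2\xi}$, every cluster satisfies
\begin{equation}\label{eq:ymax}
y(K)\le C\sum_{\rho}\rho^{2-d+\beta}\rho^4\log^2\xi\le y_*:=C\log^2\xi.
\end{equation}
By \eqref{eq:arm}, $\E\Sigma\le Cr_0^{2+\beta}\xi^{-2}\le1$. Connections to $\partial B(r_1)$ in distinct clusters are disjoint. So BK gives, for every integer $n\ge1$,
\[
\E\sum_{K_1,\dots,K_n\text{ distinct}}y(K_1)\cdots y(K_n)\le(\E\Sigma)^n\le1.
\]
If \eqref{eq:ymax} holds and $\Sigma\ge2ny_*$, the sum on the left is at least $(ny_*)^n$. This therefore has probability at most $(ny_*)^{-n}$. Take $n=\lceil\log^2\xi\rceil$, so that $2ny_*\le\log^5\xi$.
\end{proof}

We use irregularity through the following observation.

\begin{lemma}\label{lem:thin}
Let $A\subset Y^+$ consist of $M$ vertices, each connected to $Y^-$. If no vertex within distance $r_0$ of $A$ is irregular, then $A$ is thin.
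\end{lemma}
\begin{proof}
Fix $u$. The vertices of $A\setminus B(u,r_0)$ contribute at most $Mr_0^{2-d+\beta}\le1$ to $\sum_{a\in A}g(a-u)$. If $B(u,r_0)$ meets $A$, then $|u_\perp|\ge c_0\xi/8$ and $B(u,r_1)$ misses $Y^-$. So each $a\in A\cap B(u,r_0)$ is connected to $\partial B(u,r_1)$. These vertices contribute at most $\log^5\xi$.
\end{proof}

\subsection{Renormalization}
\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $J=\lceil R/\ell\rceil$ and $L=J\ell$. Associate to $i\in\mathbb{Z}^2$ the point $Li\in\mathbb{Z}^2\times\{0\}^{s-2}$. To each ordered pair $(i,i')$ of neighbors in $\mathbb{Z}^2$, attach the centers
\[
o_h=Li+h\ell(i'-i),\qquad 0\le h\le J.
\]
Attach to it also $J$ \emph{layers}. For $0\le h<J$, layer $h$ contains each edge in $B((o_h,0),2R)$ with probability $\delta$. All these choices are independent of each other and of $(\omega,\Gamma)$.

Let $\bar\omega$ be the union of $\omega\cup\Gamma$ and all layers. Each edge is eligible for at most $CJ\le C\log^4\xi$ layers. So $\bar\omega$ has a product law dominated by $\Pp_{p',\sigma'}$ for a suitable $C_2$, and $p'<p_c$. By FKG, it suffices to show that $\bar\omega$ has an infinite cluster with positive probability. Suppose, for a contradiction, that all its clusters are almost surely finite.

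{\bf The initial set.} Let $\rho=\lceil\xi^{1/3}\rceil$. The set $\rho\Zd\cap Y^-\cap B(c_0\xi/2)$ has at least $c\xi^{14/3}\ge M$ points. Let $A_0$ consist of $M$ of them. Then
\[
\sum_{a\in A_0}g(a-u)\le C+C\rho^{-d}\xi^{2+\beta}\le C
\]
for every $u$. So $A_0$ is a thin subset of $Q^-(0)$.

{\bf The exploration.} At any time, let $S$ be the set of vertices joined to $A_0$ using $\omega\cup\Gamma$ and the layers added so far. Initially no layer has been added, and only the site $0\in\mathbb{Z}^2$ is \emph{reached}. Whenever $i$ is reached, $S$ will contain a thin subset of $Q^+(Li)\cup Q^-(Li)$.

While it is possible, take the first untried pair $(i,i')$, in a fixed ordering, with $i$ reached and $i'$ not reached. For $h=0,\dots,J-1$ in turn, add layer $h$ of this pair, update $S$, and check the following.
\begin{enumerate}
\item If $|S\cap Q^+(o_{h+1})|<M$, stop the trial and call it a failure of type 1.
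\item Otherwise, if $S\cap Q^+(o_{h+1})$ has no thin subset, stop the trial and call it a failure of type 2.
\end{enumerate}
If all $J$ steps pass, declare $i'$ reached.

The history of the exploration is determined by the states of edges touching the current set $S$. The edges leaving $S$ are closed in the current configuration. Given the history, the edges not touching $S$ are independent and dominate $\omega\cup\Gamma$, and the next layer is independent of everything else. So Lemma~\ref{lem:sprinkle} applies at every step, to the intersection of $S$ with the box of that layer. Given the past, a trial is a failure of type 1 with probability at most $q_1=J\exp(-\xi^{0.1})$.

By Lemma~\ref{lem:thin}, a failure of type 2 at $(i,i')$ implies that some vertex of $B((Li,0),3L)$ is irregular in $\bar\omega$. This event depends only on $\bar\omega$ in $B((Li,0),4L)$. By Lemma~\ref{lem:reg}, its probability is at most $q_2=CL^de^{-c\log^2\xi}$.

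{\bf Contours.} Under our assumption only finitely many sites are reached, since otherwise the finite set $A_0$ would meet an unbounded cluster of $\bar\omega$. So some dual circuit surrounds $0$ in $\mathbb{Z}^2$ such that each pair crossing it from inside to outside was tried and failed. If the circuit has length $n$, at least $n/2$ of these failures have the same type.

Fix a set of at least $n/2$ pairs. They are all failures of type 1 with probability at most $q_1^{n/2}$, by successive conditioning. They are all failures of type 2 with probability at most $q_2^{cn}$, by the finite range of dependence. Summing over circuits and over subsets of their edges,
\[
1\le\sum_{n\ge4}n\,3^n\,2^n\big(q_1^{n/2}+q_2^{cn}\big).
\]
Since $q_1,q_2\to0$ as $p\uparrow p_c$, this is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}
By Lemma~\ref{lem:basic}(b), $\eps X(p)\to0$. So Proposition~\ref{prop:sub} gives
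\[
\liminf_{p\uparrow p_c}\big(\sigma_c(p)-p_c\big)X(p)\ge\frac{1-p_c}{2s\alpha}.
\]
For the converse, fix $\vartheta\in(0,1)$ and let $p',\sigma'$ be as in Proposition~\ref{prop:super}. As $p\uparrow p_c$, the parameter $p'$ varies continuously and takes every value below $p_c$ that is close enough to it. By Lemma~\ref{lem:basic}(d), $X(p')/X(p)\to1$. Therefore
\[
\big(\sigma_c(p')-p_c\big)X(p')\le(\sigma'-p_c)X(p')\longrightarrow(1+\vartheta)\frac{1-p_c}{2s\alpha}.
\]
Letting $\vartheta\downarrow0$ proves \eqref{eq:main}. The orders of magnitude follow from Lemma~\ref{lem:basic}(b).

Finally, $\sigma_c(p_c)\le\sigma_c(p)$ for $p<p_c$, and the right side tends to $p_c$. Since the homogeneous model has no infinite cluster at $p_c$, we conclude that $\sigma_c(p_c)=p_c$. \qed

\section{Proof of Corollary~\ref{cor:explicit}}\label{sec:cor}
Suppose first that $s=d-2$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:HMS},
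\[
X(p)=\sum_{x\in H:\ |x|\le\xi}\tau_{p_c}(0,x)+O(1).
\]
By \eqref{eq:A}, this is asymptotic to
\[
\mathbf{c}\,\frac{2\pi^{s/2}}{\Gamma(s/2)}\log\xi=\frac{\mathbf{c}}{2\pi z_d}\,|\log\eps|.
\]
Substituting in \eqref{eq:main} gives the second formula.

Now let $s=d-1$. For $\lambda\ge0$, let
\[
G_\lambda(y)=\int_0^\infty(2\pi r)^{-d/2}e^{-\|y\|_2^2/(2r)-\lambda r}\,\mathrm{d}r,
\]
so that $G_0(y)=z_d\|y\|_2^{2-d}$. In our notation, \cite[Corollary 1]{CCHS2} states that for each fixed $\mu>0$,
\[
\lim_{|y|\to\infty}\frac{\tau_{p_c-\mu\|y\|_2^{-2}}(0,y)}{\tau_{p_c}(0,y)}=\frac{G_{2dD\mu}(\eo)}{G_0(\eo)}.
\]
The ratio on the left is monotone in $\mu$, and the limit is continuous. So the convergence is locally uniform in $\mu$. Together with \eqref{eq:A}, this gives
\[
\xi^{d-2}\tau_p(0,\lfloor\xi y\rfloor)\longrightarrow\frac{\mathbf{c}}{z_d}\,G_{2dD}(y)\qquad\text{for }y\in\mathbb{R}^d\setminus\{0\}.
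\]
The bound \eqref{eq:HMS} allows us to integrate this over $\mathbb{R}^{d-1}\times\{0\}$. We find
\[
\frac{X(p)}{\xi}\longrightarrow\frac{\mathbf{c}}{z_d}\int_0^\infty\frac{e^{-2dDr}}{\sqrt{2\pi r}}\,\mathrm{d}r=\frac{\mathbf{c}}{2z_d\sqrt{dD}}.
\]
Substituting in \eqref{eq:main} gives the first formula. \qed

\end{document}
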